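\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\title{Eigenvalues of stochastic matrices without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A stochastic matrix of order $m$ has no cycle longer than $m$ in its
digraph, and Karpelevi\v c's theorem locates its eigenvalues. In 1978
Kellogg and Stephens kept the bound on the cycles and dropped the bound on
the order. They showed that the two sides of Karpelevi\v c's region at $1$
survive. We determine the whole region for every $m\ge3$. Between any other
two neighbouring roots of unity of order at most $m$, the boundary is a new
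arc given by explicit equations. It runs strictly between Karpelevi\v c's arc
and the chord, and only its endpoints belong to the region. The proof follows
a path until it returns to its first state and erases the loops made on the
way. What remains is a cycle with an integer winding number. The erased loops
can absorb part of its angular error at a price in modulus, and a single
sector of the plane records everything they can do. Two neighbouring windings
decide which sector is best. For an arbitrary finite set of permitted cycle
lengths, the same argument gives the radius of the region as a minimax over
two angles.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{What short cycles allow}\label{sec:intro}
The \emph{digraph} of a nonnegative square matrix $A$ has an arc $i\to j$
whenever $A_{ij}>0$. A \emph{cycle} is a closed path that visits no state
twice. In particular a positive diagonal entry is a cycle of length one.
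The matrix is \emph{stochastic} if each row sums to one. Cycles are the source
of rotation in the spectrum: a matrix that permutes $k$ states cyclically has
the $k$th roots of unity as its eigenvalues.

Write $\Theta_m$ for the set of eigenvalues of stochastic matrices of order
$m$. Karpelevi\v c found this set~\cite{karp}; see also~\cite{ito,vgk}. It meets
the unit circle in the roots of unity of order at most $m$, and its boundary
joins consecutive roots by algebraic arcs. A matrix of order $m$ has few
states, and it also has short cycles. Which of the two restrictions keeps its
eigenvalues away from the circle?

\paragraph{A triangle with three detours.}
Take six states $j$ and $j'$, with $j$ an integer modulo $3$. From $j$ move to
$j+1$ with probability $1-t$ and to $j'$ with probability $t$. From $j'$ always
return to $j$. The cycles have lengths two and three, as in
Figure~\ref{fig:one}. Put $\zeta=e^{2\pi i/3}$. The vector with entries
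$v_j=\zeta^j$ and $v_{j'}=\zeta^j/z$ is an eigenvector for $z$ provided
\[
 z=(1-t)\zeta+t/z .
\]
On the ray $z=re^{5\pi i/6}$ this says that $t=r^2/2$ and $r^2+\sqrt3\,r=2$.
Hence $r=(\sqrt{11}-\sqrt3)/2\approx.792$. The region $\Theta_3$ is a triangle
together with a real segment, and on this ray it ends at
$1/\sqrt3\approx.577$. So the extra states have helped. We could now hang
triangles on the states $j'$, hang detours on those triangles, and continue
without ever making a longer cycle. We shall see that the radii obtained on
this ray have a supremum near $.862$. The chord from $\zeta$ to $-1$ crosses
the ray at $\sqrt3/2\approx.866$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\begin{scope}
\foreach \j/\a in {0/90,1/210,2/330}{
 \node[circle,draw,minimum size=6mm,inner sep=0pt] (a\j) at (\a:.85) {$\j$};
 \node[circle,draw,minimum size=6mm,inner sep=0pt] (b\j) at (\a:2.1) {$\j'$};
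 \draw[->] (a\j) to[bend left=25] (b\j);
 \draw[->] (b\j) to[bend left=25] (a\j);}
\draw[->,thick] (a0)--(a1);
\draw[->,thick] (a1)--(a2);
\draw[->,thick] (a2)--(a0);
\end{scope}
\begin{scope}[xshift=4.6cm,yshift=.5cm]
\fill[black!8] (2,0)--++(70:1.9)--(4.6,1.785)--(4.6,-1.871)--(2.33,-1.871)--cycle;
\draw[gray] (0,0)--(4.6,0);
\draw[thick] (2,0)--++(70:1.9);
\draw[thick] (2,0)--++(-80:1.9);
\draw (0,0)--(2.191,-1.083);
\fill (0,0) circle (1.5pt) node[left] {$0$};
\fill (2,0) circle (1.5pt) node[above left] {$1$};
\fill (2.191,-1.083) circle (1.8pt) node[right] {$Y$};
\node at (1.0,-.22) {$y$};
\node at (2.42,.24) {$\alpha$};
\node at (2.36,-.28) {$\beta$};
\node at (3.8,1.0) {$1+S$};
\end{scope}
\end{tikzpicture}
\caption{On the left are the six states of the example. On the right is the
translated sector that will hold the effect of the erased loops. The point $Y$
on its lower edge has argument $-y$ and modulus $\sin\beta/\sin(\beta-y)$.}
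\label{fig:one}
\end{figure}

\paragraph{The region to be determined.}
Let $C_m$ be the set of eigenvalues of stochastic matrices, of all orders,
which have no cycle longer than $m$. More generally, for a set $\Lambda$ of
positive integers, let $K(\Lambda)$ be the set of eigenvalues of nonnegative
matrices with spectral radius at most one whose cycle lengths all lie in
$\Lambda$. This set contains $0$ and is symmetric about the real axis. We have
\[
 C_m=K(\{1,\dots,m\}).
\]
Indeed, a nonzero eigenvalue belongs to an irreducible diagonal block. A
diagonal similarity by the Perron vector makes every row sum of that block
equal to its spectral radius. Send the missing mass to one new absorbing state.
The only new cycle has length one. Thus a description of $C_m$ locates
$\lambda/\rho(A)$ for every eigenvalue $\lambda$ of every nonnegative $A$ with
$\rho(A)>0$ and no cycle longer than $m$.

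Suppose that $\theta/(2\pi)$ is not a fraction with denominator at most $m$.
Its \emph{neighbours} are the nearest such fractions
$p_1/q_1<\theta/(2\pi)<p_2/q_2$, written in lowest terms. They are consecutive
Farey fractions, so $p_2q_1-p_1q_2=1$. The two numbers
\begin{equation}\label{eq:errors}
 \eps_1=q_1\theta-2\pi p_1,\qquad \eps_2=2\pi p_2-q_2\theta
\end{equation}
are positive and satisfy $q_2\eps_1+q_1\eps_2=2\pi$. Assume that
$q_1,q_2\ge2$. We shall prove that exactly one $\kappa$ with
$0<\kappa<\min(\eps_1,\eps_2)$ solves
\begin{equation}\label{eq:kappa}
 \sin(y_1+\kappa)\sin(y_2+\kappa)=(q_1-1)(q_2-1)\sin y_1\sin y_2,
 \qquad y_j=\frac{\eps_j-\kappa}{q_j}.
\end{equation}
There is then exactly one choice of $\alpha>y_2$, $\beta>y_1$ and $R>0$ with
\begin{equation}\label{eq:radius}
 \alpha+\beta=\pi-\kappa,\qquad
 R^{q_1}=\frac{\sin^{q_1}(\beta-y_1)}{\sin\alpha\,\sin^{q_1-1}\beta},\qquad
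 R^{q_2}=\frac{\sin^{q_2}(\alpha-y_2)}{\sin\beta\,\sin^{q_2-1}\alpha}.
\end{equation}
We write $R=R(\theta)$. Our main result, Theorem~\ref{thm:main}, says that
\[
 re^{i\theta}\in C_m\quad\Longleftrightarrow\quad 0\le r<R(\theta),
\]
and it settles the remaining directions as well. In the example
$(q_1,q_2)=(3,2)$, $\eps_1=\pi/2$ and $\eps_2=\pi/3$. The equations give
$\kappa\approx11.75^\circ$, $\beta\approx85.1^\circ$ and $R\approx.862$.

\paragraph{How much was known from the graph?}
Let $\Pi_m$ be the convex hull of the $m$th roots of unity. Mixtures of powers
of a cyclic permutation show that $\Pi_m\subseteq\Theta_m\subseteq C_m$.
Dmitriev and Dynkin proved that the two sides of $\Pi_m$ at $1$ bound
$\Theta_m$~\cite{dd}. Kellogg and Stephens began the study of what happens when
the order is replaced by the length of the longest cycle~\cite{ks}. They showed
that $C_2$ is real, and that for $m\ge3$ every $z\in C_m$ satisfies
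\[
 \operatorname{Re}z+|\im z|\tan(\pi/m)\le1 .
\]
Hence the same two sides bound $C_m$. Johnson, Kellogg and Stephens continued
the investigation in~\cite{jks}. Johnson placed the field of values of a doubly
stochastic matrix without cycles longer than $m$ in the convex hull of all
roots of unity of order at most $m$~\cite{johnson}. Splitting a stationary flow
into cycles gives the same outer bound for $C_m$. This leaves a gap between
Karpelevi\v c's arc and the chord on every interval with $q_1,q_2\ge2$.

Exact regions have been found for particular digraphs, for example for a cycle
with loops at its states~\cite{vgc}. We know of no earlier determination of
$C_m$ for any $m\ge3$. Section~\ref{sec:shape} shows that on these intervals
neither of the two known bounds is the answer.

Our argument has parallels in the recent work of Verbeken and Ginis on the
Perfect--Mirsky problem~\cite{vg}. They attach an integer winding number to a
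permutation, measure its angular error against $\arg z$, and show that this
error has to be paid for in modulus. Two adjacent windings then serve as the
standard against which all others are compared. They also delete the loops of a
random path in order to bound its length by the number of available states.
Here the number of states is unlimited. We keep the deleted loops and
ask how much of the payment they can take over.

\subsection{Following a path back to its start}
If $A$ is stochastic and $Av=zv$, then $z^{-n}v_{X_n}$ is a martingale along the
Markov chain $(X_n)$. Stopping at the first return time $T$ suggests the
equation $\mathbb E z^{-T}=1$. For $|z|<1$ this expectation may diverge, so we
express it by determinants.

For a set $V$ of states let $A_V$ be the principal submatrix on $V$. Put
\[
 d_V(x)=\det(I-xA_V),\qquad d_\emptyset=1,\qquad
 h_{V,i}=d_V/d_{V\setminus\{i\}}\quad(i\in V).
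\]
For a cycle $C=(i_0,i_1,\dots,i_{k-1})$ in $V$ with $i_0=i$, let $a_C$ be the
product of the entries along it, and put $V_j=V\setminus\{i_0,\dots,i_{j-1}\}$.

\begin{lemma}\label{lem:erase}
As rational functions of $x$,
\begin{equation}\label{eq:rec}
 h_{V,i}(x)=1-\sum_C a_Cx^{k}\prod_{j=1}^{k-1}h_{V_j,i_j}(x)^{-1},
\end{equation}
where $C$ runs over the cycles in $V$ through $i$ and $k$ is the length of $C$.
\end{lemma}
\begin{proof}
In the expansion of $d_V$, each family of disjoint cycles in $V$ contributes
the product of the factors $-a_Cx^{|C|}$. Sort the families by the cycle
through $i$, if there is one. This gives
$d_V=d_{V\setminus\{i\}}-\sum_Ca_Cx^kd_{V\setminus C}$. Divide by
$d_{V\setminus\{i\}}=d_{V_1}$ and write $d_{V_k}/d_{V_1}$ as a telescoping
product.
\end{proof}

Suppose that $d_W(1)>0$ and $d_W(1/z)\ne0$ for every proper subset $W$ of $V$.
For these subsets, and for the cycles in \eqref{eq:rec}, put
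\[
 Y_{W,l}=\frac{h_{W,l}(1/z)}{h_{W,l}(1)},\qquad
 p_C=a_C\prod_{j=1}^{k-1}h_{V_j,i_j}(1)^{-1}>0,\qquad
 L_C=z^{-k}\prod_{j=1}^{k-1}Y_{V_j,i_j}^{-1}.
\]
Subtracting \eqref{eq:rec} at $x=1$ from \eqref{eq:rec} at $x=1/z$ gives
\begin{equation}\label{eq:step}
 h_{V,i}(1/z)=h_{V,i}(1)+\sum_Cp_C(1-L_C).
\end{equation}
For a Markov chain, $p_C$ is the probability of returning to $i$ within $V$
along a path whose loop erasure is $C$. The factor $z^{-k}$ in $L_C$ accounts
for the steps that remain. Each factor $Y^{-1}$ accounts for the loops erased
at one of the other states of the cycle.

The recursion itself is classical in several forms. It is Lawler's description
of the loop-erased walk~\cite{lawler} and the path-sum formula of
\cite{gtj}, and it parallels the tree recursions for matching and independence
polynomials~\cite{godsil,ss}. The practice of excluding zeros by finding a
region invariant under such a recursion goes back to Heilmann and
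Lieb~\cite{hl}; see~\cite{pr,bcsv} for the independence polynomial. In our
problem the weights $p_C$ can be chosen freely. This forces the invariant region
to be a cone, and a cone in the plane is described by two angles.

Section~\ref{large:sector} makes this reduction.
Section~\ref{sec:cost} computes what one cycle demands of the two angles, and
Section~\ref{sec:two} finds the best pair. The proofs use no result on
eigenvalues beyond the Perron--Frobenius theorem.

\section{What the erased loops tell us about an eigenvalue}\label{large:sector}
Let $\mathcal T$ be the set of pairs $(\alpha,\beta)$ with $\alpha,\beta>0$ and
$\alpha+\beta\le\pi$. For such a pair put
\[
 \kappa=\pi-\alpha-\beta,\qquad
 S=\{te^{i\phi}:t\ge0,\ -\beta\le\phi\le\alpha\}.
\]
The sector $S$ is a closed convex cone. It contains $1$ and does not contain
$-1$. When $\kappa>0$, a sum of points of $S$ vanishes only if every term does.
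For $z\ne0$ and nonzero $Y_1,\dots,Y_{k-1}$ we call
\begin{equation}\label{eq:value}
 1-z^{-k}(Y_1\cdots Y_{k-1})^{-1}
\end{equation}
the \emph{value} of a $k$-cycle carrying the $Y_j$. The product is empty
for $k=1$.

\begin{proposition}\label{prop:sector}
Let $\Lambda$ be a set of positive integers and let $z\ne0$.
\begin{itemize}
\item[(a)] Suppose that $\kappa>0$ and that the value \eqref{eq:value} lies in
$S\setminus\{0\}$ whenever $k\in\Lambda$ and all $Y_j\in1+S$. Then
$z\notin K(\Lambda)$.
\item[(b)] Suppose that $z\notin K(\Lambda)$. Then there is a convex cone
$\Gamma$, with $0\in\Gamma$ and $-1\notin\Gamma$, which contains the value
\eqref{eq:value} whenever $k\in\Lambda$ and all $Y_j\in1+\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Why does a sector exclude $z$?}
Suppose that $z$ is an eigenvalue of a nonnegative matrix $A$ with
$\rho(A)\le1$ and cycle lengths in $\Lambda$. Passing to a diagonal block, we
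may take $A$ irreducible. Since $z\ne0$, every state lies on a cycle. Proper
principal submatrices have spectral radius less than one. Hence $d_V(1)>0$ for
every proper set $V$ of states, and $d_V(1)\ge0$ for the full set.

We show by induction on the size of a proper set $V$ that $d_V(1/z)\ne0$ and
that $Y_{V,i}\in1+S$ for all $i\in V$. The empty set is clear. If the claim
holds for smaller sets, then \eqref{eq:step} applies, and each $1-L_C$ lies in
$S$ by hypothesis. Therefore
\[
 Y_{V,i}=1+\sum_C\frac{p_C}{h_{V,i}(1)}(1-L_C)\in1+S .
\]
This number is nonzero, and so is $d_V(1/z)$. Now apply \eqref{eq:step} to the
full set. Its right side is a sum of points of $S$, at least one of which is
nonzero. Thus $\det(I-A/z)\ne0$, a contradiction.

\smallskip
\noindent\emph{Where does the cone come from?}
Assume that $z\notin K(\Lambda)$. Consider a nonnegative matrix $B$ with
$\rho(B)<1$ and cycle lengths in $\Lambda$, with one state $o$ chosen as its
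root. Let $h_B$ be the ratio $h_{V,o}$ for its full set of states. Neither $1$
nor $z$ is an eigenvalue of $B$ or of a principal submatrix. Hence
$Y_B=h_B(1/z)/h_B(1)$ is defined and nonzero. Let $\mathcal Y$ be the set of all
these numbers. The zero matrix shows that $1\in\mathcal Y$. Let $\Gamma$ consist
of the finite nonnegative combinations of the values \eqref{eq:value} with
$k\in\Lambda$ and $Y_j\in\mathcal Y$. It is enough to prove that
$1+\Gamma\subseteq\mathcal Y$. This inclusion gives the required closure
property, and it gives $-1\notin\Gamma$ because $0\notin\mathcal Y$.

Take a combination with coefficients $t_\nu>0$ and lengths $k_\nu$, in which the
$\nu$th cycle carries the numbers belonging to rooted matrices
$B_{\nu,1},\dots,B_{\nu,k_\nu-1}$. Place disjoint copies of all these matrices
side by side and add a new root $o$. For each $\nu$ draw a cycle from $o$
through the roots of $B_{\nu,1},\dots,B_{\nu,k_\nu-1}$ and back to $o$. Give its
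first arc the weight
\[
 a_\nu=\frac{t_\nu}{1+\sum_\iota t_\iota}\prod_jh_{B_{\nu,j}}(1)
\]
and its other arcs weight one. Weights of cycles of length one are added
together. Call the resulting matrix $B$. Each copy is attached at a single
state, so the cycles just drawn are the only new ones. After $o$ is deleted, the
new arcs lie on no cycle and the determinants factor over the copies.
Lemma~\ref{lem:erase} gives
\[
 h_B(x)=1-\sum_\nu a_\nu x^{k_\nu}\prod_jh_{B_{\nu,j}}(x)^{-1},\qquad
 \det(I-xB)=h_B(x)\prod_{\nu,j}\det(I-xB_{\nu,j}).
\]
By Cramer's rule $1/h_{B_{\nu,j}}(x)$ is a diagonal entry of
$\sum_n x^nB_{\nu,j}^n$. It is positive and nondecreasing on $[0,1]$. On this
interval we therefore have $h_B(x)\ge h_B(1)=1/(1+\sum_\nu t_\nu)>0$. So $B$ has
no real eigenvalue in $[1,\infty)$, and $\rho(B)<1$. Finally, substituting
$x=1/z$ shows that $Y_B$ is $1$ plus the given combination.
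\end{proof}

\section{The radius needed by one cycle}\label{sec:cost}
Write $z=re^{i\theta}$. A cycle of length $k$ which winds $n$ times has the
\emph{angular error} $\eps=k\theta-2\pi n$. Suppose that $\eps>0$. The cycle can
leave an angle $w$ of this error in its own value and pass an angle $y$ to each
of its other $k-1$ states. How should the error be divided in order to push the
value out of $S$?

Both shares are measured by the function
\[
 \ell_\gamma(t)=\log\frac{\sin(\gamma+t)}{\sin\gamma},\qquad
 -\gamma<t<\pi-\gamma .
\]
It is strictly concave, with $\ell_\gamma(0)=0$ and
$\ell_\gamma'(t)=\cot(\gamma+t)$. The same concavity is behind the polygon bounds
in~\cite{dd,vgc,vg}. A point $Y\in1+S$ has argument $\phi\in(-\beta,\alpha)$, and
the two edges of the sector give
\begin{equation}\label{eq:inside}
 \log|Y|\ge-\ell_\beta(\phi),\qquad \log|Y|\ge-\ell_\alpha(-\phi).
\end{equation}
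The first is an equality on the lower edge. For $L=\varrho^{-1}e^{-i\omega}$ with
$\varrho>0$ we have
\begin{equation}\label{eq:edge}
 \im\bigl(e^{-i\alpha}(1-L)\bigr)=\varrho^{-1}\sin(\alpha+\omega)-\sin\alpha .
\end{equation}
The left side is nonpositive when $1-L\in S$.

For $k\ge1$, $\eps>0$ and $(\alpha,\beta)\in\mathcal T$ define
\begin{equation}\label{eq:split}
 y=\frac{\max(\eps-\kappa,0)}k,\qquad w=\eps-(k-1)y>0 .
\end{equation}
If $\eps\ge\kappa$, then $w=y+\kappa$, so the angles $\alpha+w$ and $\beta-y$ add
up to $\pi$. If $\eps<\kappa$, then $y=0$ and $w=\eps$. In both cases $y<\beta$
implies $\alpha+w<\pi$. We define the \emph{cost} of the cycle by
\begin{equation}\label{eq:cost}
 F_{k,\eps}(\alpha,\beta)=
 \begin{cases}
 \exp\dfrac{\ell_\alpha(w)+(k-1)\ell_\beta(-y)}k,&y<\beta,\\[2mm]
 0,&y\ge\beta .
 \end{cases}
\end{equation}
It is continuous on $\mathcal T$, and it is positive exactly when
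$\eps<\pi-\alpha+(k-1)\beta$. For a negative error put
$F_{k,\eps}(\alpha,\beta)=F_{k,-\eps}(\beta,\alpha)$. This corresponds to complex
conjugation.

We shall use two tangent lines. For $\eps>0$ and $y<\beta$ put
\[
 N=-\cot(\alpha+w),\qquad b=\ell_\beta(-y)+Ny,\qquad c=\ell_\alpha(w)+Nw .
\]
Then
\begin{equation}\label{eq:tangent}
 k\log F_{k,\eps}=c+(k-1)b-N\eps,\qquad \ell_\alpha(t)\le c-Nt .
\end{equation}
If $\eps\ge\kappa$, we also have
\begin{equation}\label{eq:tangent2}
 N=\cot(\beta-y)\ge\cot\beta,\qquad \ell_\beta(t)\le b+Nt .
\end{equation}
The inequalities hold for all $t$ in the respective domains. Differentiation in
$w$ and $y$ shows that
\begin{equation}\label{eq:bc}
 c=\int_0^w\frac{t\,dt}{\sin^2(\alpha+t)}>0,\qquad
 b=\int_0^y\frac{t\,dt}{\sin^2(\beta-t)}\ge0 .
\end{equation}

\begin{lemma}\label{lem:cost}
Let $z=re^{i\theta}\ne0$, $k\theta\notin2\pi\Z$ and
$(\alpha,\beta)\in\mathcal T$. Let $F$ be the largest of the costs
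$F_{k,\eps}(\alpha,\beta)$ with $\eps\in k\theta+2\pi\Z$.
\begin{itemize}
\item[(a)] If $\kappa>0$ and $r\ge F$, then the value \eqref{eq:value} lies in
$S\setminus\{0\}$ for all $Y_j\in1+S$.
\item[(b)] If $1-z^{-k}Y^{-(k-1)}\in S$ for every $Y$ on the two edges of $1+S$,
then $r\ge F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (b) it suffices, by conjugation, to consider $\eps>0$ with $y<\beta$. Take
the point $Y$ of argument $-y$ on the lower edge. Then
$z^{-k}Y^{-(k-1)}=\varrho^{-1}e^{-iw}$ with
$\log\varrho=k\log r-(k-1)\ell_\beta(-y)$. By \eqref{eq:edge} we have
$\log\varrho\ge\ell_\alpha(w)$. This says that $r\ge F_{k,\eps}$.

For (a), suppose that $L=z^{-k}(Y_1\cdots Y_{k-1})^{-1}$ has
$1-L\notin S\setminus\{0\}$. Write $L=\varrho^{-1}e^{-i\omega}$ with
$|\omega|\le\pi$, and let $\phi_j\in(-\beta,\alpha)$ be the argument of $Y_j$.
There is an integer $n$, the winding number of the cycle, for which
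\begin{equation}\label{eq:wind}
 \log\varrho=k\log r+\sum_j\log|Y_j|,\qquad
 \omega=\eps+\sum_j\phi_j,\qquad \eps=k\theta-2\pi n .
\end{equation}
After conjugation we may assume that $\eps>0$. The imaginary part of $1-L$ has
the sign of $\sin\omega$. By \eqref{eq:edge} and its conjugate, one of the
following holds:
\begin{align*}
 &\omega=0\ \text{ and }\ \varrho=1;\\
 &0\le\omega<\pi-\alpha\ \text{ and }\ \log\varrho<\ell_\alpha(\omega);\\
 &0<-\omega<\pi-\beta\ \text{ and }\
   \log\varrho<\ell_\beta(-\omega)\le-\omega\cot\beta .
\end{align*}
In each case $\omega<\pi-\alpha$. Hence $\eps<\pi-\alpha+(k-1)\beta$, and
$y<\beta$. We shall prove that $r<F_{k,\eps}$, contrary to the hypothesis.

\smallskip
\noindent\emph{What do the loops pay?}
We claim that $\log|Y_j|+N\phi_j\ge-b$. For $\eps\ge\kappa$ this follows from
\eqref{eq:inside} and \eqref{eq:tangent2}. For $\eps<\kappa$ we have $b=0$, and
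$-N=\cot(\alpha+\eps)$ lies between $-\cot\beta$ and $\cot\alpha$. The claim then
follows from
\begin{equation}\label{eq:linear}
 \log|Y_j|\ge\max(-\phi_j\cot\beta,\ \phi_j\cot\alpha),
\end{equation}
which is a consequence of \eqref{eq:inside} and concavity.

\smallskip
\noindent\emph{What is left for the cycle?}
In the first two cases \eqref{eq:tangent} and $c>0$ give
$\log\varrho+N\omega<c$. The same holds in the third case if $\eps\ge\kappa$,
because then $N\ge\cot\beta$. Substitution in \eqref{eq:wind} yields
\[
 k\log r<c-N\omega+(k-1)b+N\sum_j\phi_j=c+(k-1)b-N\eps=k\log F_{k,\eps}.
\]
Only the third case with $\eps<\kappa$ remains. There \eqref{eq:wind} and
\eqref{eq:linear} give
\[
 k\log r<-\omega\cot\beta+\cot\beta\sum_j\phi_j=-\eps\cot\beta
 \le\ell_\alpha(\eps)=k\log F_{k,\eps}.
\]
The last inequality holds because $\ell_\alpha'\ge-\cot\beta$ on $[0,\kappa]$.
\end{proof}

We can now treat any finite list of cycle lengths. Two kinds of direction are
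immediate. If $k\theta\in2\pi\Z$ for some $k\in\Lambda$, then multiples of a
cyclic permutation give every $r\le1$. If $k\theta\in\pi+2\pi\Z$ for all
$k\in\Lambda$, then every factor $-a_Cz^{-|C|}$ in the expansion of
$\det(I-A/z)$ is positive, and only $r=0$ occurs.

\begin{theorem}\label{thm:minimax}
Let $\Lambda$ be a finite set of positive integers with $\max\Lambda\ge2$, and
let $\theta$ be of neither of these two kinds. Put
\[
 R_\Lambda(\theta)=\inf_{(\alpha,\beta)\in\mathcal T}\
 \max_{k\in\Lambda,\ n\in\Z}F_{k,\,k\theta-2\pi n}(\alpha,\beta).
\]
Then $re^{i\theta}\in K(\Lambda)$ for $0\le r<R_\Lambda(\theta)$, and
$re^{i\theta}\notin K(\Lambda)$ for $r>R_\Lambda(\theta)$.
\end{theorem}

\begin{proof}
A cost vanishes identically when $|\eps|\ge k\pi$. The maximum is therefore
taken over finitely many continuous functions. If $r>R_\Lambda(\theta)$, we can
choose a sector with $\kappa>0$ at which all costs are less than $r$.
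Lemma~\ref{lem:cost}(a) and Proposition~\ref{prop:sector}(a) exclude
$re^{i\theta}$.

Conversely, suppose that $z=re^{i\theta}\notin K(\Lambda)$, and take the cone
$\Gamma$ of Proposition~\ref{prop:sector}(b). We must show that
$r\ge R_\Lambda(\theta)$. Let $\alpha$ and $-\beta$ be the supremum and infimum of
the principal arguments of the nonzero points of $\Gamma\cup\{1\}$. Since
$\Gamma$ is convex and misses the negative real axis, $\alpha+\beta\le\pi$. It
contains every $1-z^{-k}$ with $k\in\Lambda$, and one of these is not real. After
conjugation we may assume that $\alpha>0$.

If $\beta>0$, then $\Gamma\subseteq S$ and both edges of $S$ lie in the closure
of $\Gamma$. The hypothesis of Lemma~\ref{lem:cost}(b) follows by continuity.
All costs at $(\alpha,\beta)$ are then at most $r$.

\smallskip
\noindent\emph{What if the cone lies on one side of the real axis?}
Suppose that $\beta=0$, and let $\eta_k\in(0,2\pi)$ be the residue of $k\theta$.
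The set $1+\Gamma$ contains a point of each argument $\phi\in[0,\alpha)$. A
$k$-cycle carrying that point has a value with nonnegative imaginary part. Thus
$\sin(\eta_k+(k-1)\phi)\ge0$ throughout this range, and
\[
 \eta_k+(k-1)\alpha\le\pi\qquad(k\in\Lambda).
\]
In particular $\alpha<\pi$. By \eqref{eq:edge}, the value $1-z^{-k}$ also gives
$r^k\ge\sin(\alpha+\eta_k)/\sin\alpha$. Consider the costs at $(\alpha,\beta')$
for a small $\beta'>0$. A negative error has
$|\eps|\ge2\pi-\eta_k\ge\pi+(k-1)\alpha$, so its cost is zero. A positive error
below $\pi-\alpha$ equals $\eta_k$. For small $\beta'$ it has $y=0$, and
$F_{k,\eps}^k=\sin(\alpha+\eta_k)/\sin\alpha\le r^k$. For an error
$\eps\ge\pi-\alpha$, formula \eqref{eq:cost} gives
$F_{k,\eps}^k\le\sin\beta'/\sin\alpha$. So all costs are at most $r$ once
$\beta'$ is small enough.
\end{proof}

\section{Two neighbouring windings and the best sector}\label{sec:two}
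When all lengths up to $m$ are permitted, the maximum in
Theorem~\ref{thm:minimax} has many terms. We first show that the two terms
belonging to the neighbours of $\theta/(2\pi)$ control the rest. A cycle of
length $2q$ can share its error among $2q-1$ states, whereas two cycles of
length $q$ have only $2q-2$. We must check that the additional state gives it no
advantage.

\begin{lemma}\label{lem:others}
Let $(\alpha,\beta)\in\mathcal T$ and $\eps_0>\kappa$, and suppose that
$0<F_{q,\eps_0}\le1$. Then the slope $N$ belonging to $(q,\eps_0)$ is positive.
If $\eps\ge a\eps_0$ and $k\le aq$ for some $a\ge1$, then
$F_{k,\eps}\le F_{q,\eps_0}$.
\end{lemma}

\begin{proof}
Let $y,w,N,b,c$ belong to $(q,\eps_0)$, and put
$\delta=-\log F_{q,\eps_0}\ge0$. By \eqref{eq:tangent},
\begin{equation}\label{eq:D}
 N\eps_0-q(b+\delta)=c-b .
\end{equation}
We have $\sin(\alpha+w)=\sin(\beta-y)$ and $\sin\alpha=\sin(\beta+\kappa)$.
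Therefore
\[
 c-b=N\kappa-\ell_\beta(\kappa)\ge(N-\cot\beta)\kappa\ge0 .
\]
Since $y>0$, we have $b>0$, and \eqref{eq:D} shows that $N>0$.

We may assume that $F_{k,\eps}>0$. Let $\tilde y,\tilde w$ be its shares in
\eqref{eq:split}, so that $\tilde w+(k-1)\tilde y=\eps$. Apply the two tangent
lines of $(q,\eps_0)$ at $\tilde w$ and $-\tilde y$. They give
$k\log F_{k,\eps}\le c+(k-1)b-N\eps$. Hence
\[
 k(\log F_{k,\eps}+\delta)\le(c-b)-\bigl(N\eps-k(b+\delta)\bigr)
 \le(c-b)-a(c-b)\le0 .\qedhere
\]
\end{proof}

From now on $m\ge3$, and $p_j/q_j$ and $\eps_j$ are as in \eqref{eq:errors}.
Write
\[
 F_1=F_{q_1,\eps_1},\qquad F_2=F_{q_2,-\eps_2}.
\]
Let $y_j,w_j$ be the shares \eqref{eq:split} for $(q_j,\eps_j)$, regarded as
functions of $\kappa$. Consider first the half-planes, for which $\kappa=0$ and
$y_j=\eps_j/q_j$. Where the two costs are positive, they are
\[
 F_1=\cos y_1-\cot\beta\sin y_1,\qquad F_2=\cos y_2+\cot\beta\sin y_2 .
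\]
We have $y_1+y_2=2\pi/(q_1q_2)<\pi$. For one value of $\beta$ both costs equal
\begin{equation}\label{eq:chord}
 R_0(\theta)=\frac{\sin(\eps_1/q_1+\eps_2/q_2)}
 {\sin(\eps_1/q_1)+\sin(\eps_2/q_2)}\in(0,1).
\end{equation}
This is the radius at which the ray meets the chord between the two neighbouring
roots of unity. Can a narrower sector do better?

\begin{lemma}\label{lem:best}
Suppose that $q_1,q_2\ge2$. Equations \eqref{eq:kappa} and \eqref{eq:radius} have
a unique solution in the stated ranges. At this solution $F_1=F_2=R(\theta)$, and
\[
 \min_{\mathcal T}\max(F_1,F_2)=R(\theta)<R_0(\theta).
\]
\end{lemma}

\begin{proof}
The denominators are coprime, so $(q_1-1)(q_2-1)\ge2$. From
$q_2\eps_1+q_1\eps_2=2\pi$ we get $\eps_1+\eps_2<\pi$. In particular
$0<w_j\le\eps_j<\pi$. Put
\[
 \mu_j(\kappa)=(q_j-1)\frac{\sin y_j}{\sin w_j}.
\]

\smallskip
\noindent\emph{Which opening should the sector have?}
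We have $\mu_j(0)=q_j-1$, and $\mu_j(\kappa)=0$ for $\kappa\ge\eps_j$. We claim
that $\mu_j$ has a negative derivative on $(0,\eps_j)$. Drop the index. As
$\kappa$ increases, $y$ decreases, and
\[
 \frac{d}{dy}\log\frac{\sin y}{\sin(\eps-(q-1)y)}=\cot y+(q-1)\cot w .
\]
If $w\le\pi/2$, this is positive because $y<w$. If $w>\pi/2$, then
$(q-1)y<\pi-w<\pi/2$. Hence $(q-1)\tan y\le\tan((q-1)y)<\tan(\pi-w)$, and the
expression is again positive. It follows that $\mu_1\mu_2=1$ at exactly one point
$\kappa_*$, and that $0<\kappa_*<\min(\eps_1,\eps_2)$. This is equation
\eqref{eq:kappa}. Write $\mu_*=\mu_1(\kappa_*)=1/\mu_2(\kappa_*)$.

\smallskip
\noindent\emph{How do the costs respond to the two edges?}
Use the coordinates $u=\log\tan(\alpha/2)$ and $v=\log\tan(\beta/2)$. Then
$du=d\alpha/\sin\alpha$ and $dv=d\beta/\sin\beta$, and $\mathcal T$ becomes the
half-plane $u+v\le0$. Differentiate \eqref{eq:cost} at a point where $F_1>0$. The
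variation of $y_1$ contributes nothing. Indeed, $y_1$ is constant for
$\kappa>\eps_1$, while for $\kappa\le\eps_1$ its coefficient is a multiple of
$\cot(\alpha+w_1)+\cot(\beta-y_1)=0$. Thus
\[
 q_1\,d\log F_1=-\frac{\sin w_1}{\sin(\alpha+w_1)}\,du
 +\frac{(q_1-1)\sin y_1}{\sin(\beta-y_1)}\,dv .
\]
The two denominators agree whenever $y_1>0$. The same calculation applies to
$F_2$ where it is positive, and we obtain
\begin{equation}\label{eq:diff}
 q_1\,d\log F_1=\frac{\sin w_1}{\sin(\alpha+w_1)}(\mu_1\,dv-du),\qquad
 q_2\,d\log F_2=\frac{\sin w_2}{\sin(\beta+w_2)}(\mu_2\,du-dv).
\end{equation}
Both fractions are positive.

Start at any point of $\mathcal T$ and consider the line $(u,v)+t(\mu_*,1)$.
Along its part in $\mathcal T$, the angle $\kappa$ decreases strictly from $\pi$
to $0$ as $t$ increases. By \eqref{eq:diff}, the derivatives of $F_1$ and $F_2$ in
$t$ have the signs of $\mu_1-\mu_*$ and $\mu_2\mu_*-1$, wherever the respective
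cost is positive. Both signs are positive for $\kappa<\kappa_*$ and negative for
$\kappa>\kappa_*$. The costs are continuous and nonnegative. Moving along the
line towards $\kappa=\kappa_*$ therefore increases neither of them, and strictly
decreases each one as long as it is positive.

\smallskip
\noindent\emph{Which way should the sector point?}
It remains to minimize on the segment $\alpha+\beta=\pi-\kappa_*$. There $F_1>0$
exactly when $\beta>y_1$, and $F_2>0$ exactly when $\alpha>y_2$. These ranges
overlap, since $y_1+y_2+\kappa_*\le\eps_1+\eps_2<\pi$. By \eqref{eq:diff}, $F_1$
increases strictly with $\beta$ where it is positive, and $F_2$ decreases
strictly where it is positive. So the two graphs cross exactly once in the
overlap, and the crossing minimizes their maximum. The equations $F_1=F_2=R$ are
\eqref{eq:radius}. Finally, start the motion of the preceding step at the
half-plane which gave \eqref{eq:chord}. Both costs decrease strictly, so
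$R<R_0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $r\ge0$. The point $re^{i\theta}$ belongs to $C_m$ exactly in the
following cases.
\begin{itemize}
\item[(i)] The number $\theta/(2\pi)$ is a fraction with denominator at most $m$,
and $r\le1$.
\item[(ii)] It lies strictly between two neighbours, one of which is an integer,
and $re^{i\theta}\in\Pi_m$.
\item[(iii)] It lies strictly between two neighbours with $q_1,q_2\ge2$, and
$r<R(\theta)$, where $R(\theta)$ is given by \eqref{eq:kappa} and
\eqref{eq:radius}.
\end{itemize}
Every point in {\rm(iii)} belongs to $K(\{q_1,q_2\})$.
\end{theorem}

\begin{proof}
The directions in (i) were treated before Theorem~\ref{thm:minimax}. For any
other direction, take a length $k\le m$ and a winding number $n$ with
$\eps=k\theta-2\pi n>0$. Then $n/k\le p_1/q_1$. The integers
\[
 a=kp_2-nq_2,\qquad a'=kp_1-nq_1
\]
satisfy $a\ge1$ and $a'\ge0$. From $p_2q_1-p_1q_2=1$ we obtain
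\[
 k=aq_1-a'q_2\le aq_1,\qquad \eps=a\eps_1+a'\eps_2\ge a\eps_1 .
\]
Suppose that a sector has $\kappa<\min(\eps_1,\eps_2)$ and that
$F_1=F_2\in(0,1]$ there. Lemma~\ref{lem:others} gives $F_{k,\eps}\le F_1$. By
conjugation every negative error has cost at most $F_2$. At such a sector, then,
no permitted cycle costs more than the two neighbours.

For the directions in (ii), use the half-plane of \eqref{eq:chord}.
Theorem~\ref{thm:minimax} excludes $r>R_0(\theta)$. The chord is a side of
$\Pi_m$, and $\Pi_m\subseteq C_m$. This recovers the theorem of Kellogg and
Stephens.

For the directions in (iii), use the sector of Lemma~\ref{lem:best}. It has
$\kappa>0$, and all its costs are at most $R(\theta)$. Lemma~\ref{lem:cost}(a) and
Proposition~\ref{prop:sector}(a) exclude every $r\ge R(\theta)$, including
$r=R(\theta)$. In the other direction, Lemma~\ref{lem:best} shows that
$R_{\{q_1,q_2\}}(\theta)\ge R(\theta)$. Since $\sin q_1\theta>0$ and
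$\sin q_2\theta<0$, Theorem~\ref{thm:minimax} applies to this pair of lengths. It
places every point with $r<R(\theta)$ in $K(\{q_1,q_2\})\subseteq C_m$.
\end{proof}

The last assertion shows that the answer in (iii) is unchanged if we forbid any
lengths other than $q_1$ and $q_2$. For instance, it holds for matrices with zero
diagonal. The theorem also gives the best possible test for a long cycle based on
one eigenvalue and the spectral radius. If $\lambda/\rho(A)\notin C_m$, then the
digraph of $A$ has a cycle longer than $m$. No point of $C_m$ permits this
conclusion.

\section{The shape of the new arcs}\label{sec:shape}
Fix two neighbours with $q_1,q_2\ge2$. All angles now refer to the sector of
Lemma~\ref{lem:best}. Put $\psi=\kappa+y_1+y_2$. By Lemma~\ref{lem:others}, the
slopes $N_1=\cot(\beta-y_1)$ and $N_2=\cot(\alpha-y_2)$ are positive. Their two
angles add up to $\pi-\psi$. Hence
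\begin{equation}\label{eq:near}
 \pi/2-\psi<\beta-y_1<\pi/2,\qquad \pi/2-\psi<\alpha-y_2<\pi/2 .
\end{equation}

\begin{proposition}\label{prop:shape}
The function $R(\theta)$ is real analytic between the two neighbours and tends to
$1$ at both ends. Its arc lies strictly inside the chord and strictly outside
$\Theta_m$. At each point $z=R(\theta)e^{i\theta}$ there are $s_1,s_2>0$ and
$\xi\in\mathbb C\setminus\{0\}$ such that
\begin{gather*}
 z^{q_1}\xi\,\bigl(1+s_1(1-\xi^{-1})\bigr)^{q_1}=1,\qquad
 z^{q_2}\xi^{-1}\bigl(1+s_2(1-\xi)\bigr)^{q_2}=1,\\
 (1+s_1)(1+s_2)=(q_1-1)(q_2-1)s_1s_2 .
\end{gather*}
\end{proposition}

\begin{proof}
The equations for $\kappa$ and then for $\beta$ have nonzero derivatives, as we
saw in Lemma~\ref{lem:best}. The implicit function theorem gives analyticity. As
$\eps_1\to0$ we have $\kappa,y_1\to0$ and $\psi\to2\pi/(q_1q_2)\le\pi/3$. By
\eqref{eq:near}, $\beta$ stays away from $0$ and $\pi$. The first formula for $R$
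in \eqref{eq:radius} then tends to one. The other end is symmetric.
Lemma~\ref{lem:best} gives the comparison with the chord. The set $\Theta_m$ is
compact and contained in $C_m$, so its farthest point on the ray has radius less
than $R(\theta)$.

For the equations take
\[
 \xi=\frac{\sin\alpha}{\sin\beta}e^{-i\kappa},\qquad
 s_1=\frac{\sin\alpha\sin y_1}{\sin\kappa\sin(\beta-y_1)},\qquad
 s_2=\frac{\sin\beta\sin y_2}{\sin\kappa\sin(\alpha-y_2)} .
\]
Then $1-\xi^{-1}=e^{-i\beta}\sin\kappa/\sin\alpha$. It follows that
$1+s_1(1-\xi^{-1})=e^{-iy_1}\sin\beta/\sin(\beta-y_1)$, the point on the lower
edge in Figure~\ref{fig:one}. The first equation now follows from
\eqref{eq:radius} and $\eps_1=\kappa+q_1y_1$, and the second is symmetric. The
addition formula gives
\[
 \frac{1+s_1}{s_1}=\frac{\sin\beta\sin w_1}{\sin\alpha\sin y_1},\qquad
 \frac{1+s_2}{s_2}=\frac{\sin\alpha\sin w_2}{\sin\beta\sin y_2}.
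\]
By \eqref{eq:kappa} their product is $(q_1-1)(q_2-1)$.
\end{proof}

The compactness argument applies to any fixed order. Thus $C_m$ is not closed,
and matrices of unbounded order are needed to approach a point of an open arc.
How close to the unit circle do they get?

\begin{proposition}\label{prop:depth}
As $\min(q_1,q_2)\to\infty$, uniformly between the two neighbours,
\[
 1-R(\theta)=(1+o(1))\left(\frac{\eps_1\eps_2}{2q_1q_2}
 +\frac{(\eps_1\eps_2)^2}{4\pi(\eps_1+\eps_2)}\right).
\]
\end{proposition}

\begin{proof}
Both errors tend to zero uniformly, and so do $\kappa$, $y_j$ and $w_j$. By
\eqref{eq:near}, $\alpha$ and $\beta$ tend to $\pi/2$. Put $\delta=-\log R$. Divide
the identity in \eqref{eq:tangent} for each neighbour by its error, and add. With
$q_2\eps_1+q_1\eps_2=2\pi$ this gives
\begin{equation}\label{eq:sum}
 \frac{2\pi\delta}{\eps_1\eps_2}=N_1+N_2-\sum_{j=1}^2
 \frac{c_j+(q_j-1)b_j}{\eps_j},
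\end{equation}
where $b_j,c_j$ are the constants of the two neighbours. The first part is
\[
 N_1+N_2=\frac{\sin\psi}{\sin(\beta-y_1)\sin(\alpha-y_2)}=(1+o(1))\psi .
\]
By \eqref{eq:bc}, the $j$th term of the sum is $\frac12+o(1)$ times
\[
 \frac{w_j^2+(q_j-1)y_j^2}{\eps_j}=y_j+\kappa x_j,\qquad
 x_j=\frac{w_j}{\eps_j}\in(0,1).
\]
Equation \eqref{eq:kappa} says that $x_1x_2=(1+o(1))(1-x_1)(1-x_2)$. Hence
$x_1+x_2=1+o(1)$, and the right side of \eqref{eq:sum} is $(\frac12+o(1))\psi$.
Since $0\le x_j-\kappa/\eps_j\le1/q_j$, we also get
$\kappa=(1+o(1))\eps_1\eps_2/(\eps_1+\eps_2)$. Finally
\[
 \psi=\frac{2\pi}{q_1q_2}+\kappa\left(1-\frac1{q_1}-\frac1{q_2}\right).
\]
Substitute this in \eqref{eq:sum} and use $1-R=(1+o(1))\delta$.
\end{proof}

For a comparison, let $q_1,q_2>m/2$ and take the direction in which
$\eps_1=\eps_2=2\pi/(q_1+q_2)$. Karpelevi\v c's arc on such an interval satisfies
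$tz^{-q_1}+(1-t)z^{-q_2}=1$ with $0\le t\le1$~\cite{ito}. In our direction its
radius solves $r^{q_1}+r^{q_2}=2\cos\eps_1$. As $m\to\infty$, the distances to the
unit circle are asymptotic to
\[
 \frac{4\pi^2}{(q_1+q_2)^3}\ \text{ for }\Theta_m,\qquad
 \frac{\pi^2}{(q_1+q_2)^3}\ \text{ for }C_m,\qquad
 \frac{2\pi^2}{q_1q_2(q_1+q_2)^2}\ \text{ for the chord}.
\]
So an unlimited supply of states reduces the distance by a factor of four. The
bound on the cycles still keeps it of order $m^{-3}$, whereas the convex hull
would allow order $m^{-4}$.

The matrices built in Proposition~\ref{prop:sector} need not have column sums one.
We have not determined the smaller region obtained by adding that condition.

\section*{Numerical values and use of AI tools}
The decimals in Section~\ref{sec:intro} are rounded illustrations. No proof
depends on them or on a computer calculation. This paper was written by an AI
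system.

\end{document}
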